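\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{An elementary approach to the $S$-curve and the zeros of complex orthogonal polynomials with cubic weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Dea\~no, Huybrechs and Kuijlaars that identifies the contour with the $S$-property, and its equilibrium measure, for the weight $e^{iz^3}$. The whole contour, including its unbounded parts, is obtained as the graph of a function from one inequality and the intermediate value theorem. We also recover the zero distribution and the strong asymptotics of the orthogonal polynomials. These follow from a scalar differential equation and the maximum principle, without the Gonchar--Rakhmanov theorem or a Riemann--Hilbert problem.
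\end{abstract}

\section{Introduction}

\subsection{Oscillatory integrals and complex orthogonality}

We consider the monic polynomials $P_n$ of degree $n$ that satisfy
\begin{equation}\label{E:orth}
\int_\Gamma P_n(z)z^k e^{-nV(z)}\,dz=0,\qquad k=0,\dots,n-1,\qquad V(z)=-\frac{iz^3}{3},
\end{equation}
where $\Gamma$ runs from $\infty e^{5\pi i/6}$ to $\infty e^{\pi i/6}$. After rescaling, their zeros are the nodes of a Gaussian rule for oscillatory integrals with a stationary point of order two \cite{DH}. Cauchy's theorem allows us to deform $\Gamma$, so \eqref{E:orth} does not show where the zeros lie. Dea\~no, Huybrechs and Kuijlaars \cite{DHK} found the curve that attracts them. Our purpose is to prove their results by simpler means.

\subsection{The $S$-property}

Let $\Gamma$ be an analytic contour on which $\Re V(z)/\log|z|\to+\infty$ at infinity, and write $U^\nu(z)=-\int\log|z-s|\,d\nu(s)$. The equilibrium measure of $\Gamma$ in the external field $\Re V$ is the unique minimizer of $\int(U^\nu+\Re V)\,d\nu$ among probability measures on $\Gamma$. We use the standard criterion \cite[Theorem I.3.3]{ST}: a compactly supported probability measure $\mu$ on $\Gamma$ of finite energy is the equilibrium measure if, for some constant $\ell$,
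\begin{equation}\label{E:EL}
2U^\mu+\Re V=\ell\ \text{ on }\supp\mu,\qquad 2U^\mu+\Re V\ge\ell\ \text{ on }\Gamma.
\end{equation}

\begin{definition}
We say that $\Gamma$ has the $S$-property if, for its equilibrium measure $\mu$, the derivatives of $2U^\mu+\Re V$ along the two opposite normals agree at each interior point of the arcs of $\supp\mu$.
\end{definition}

The role of this property in non-Hermitian orthogonality was discovered by Stahl \cite{Stahl} and by Gonchar and Rakhmanov \cite{GR}.

\subsection{Earlier work}

In \cite{DHK} the support of $\mu$ is found by following a trajectory of a quadratic differential $Q\,dz^2$ through a region bounded by level curves of $\Re Q$ and $\Im Q$. The arc is then continued to infinity. Huybrechs, Kuijlaars and Lejon \cite{HKL1} add a linear term to $V$. They study a primitive of $Q^{1/2}$ on the imaginary axis and use the global theory of trajectories, including Teichm\"uller's lemma. Bleher, Dea\~no and Yattselev \cite{BDY} allow a complex linear term, and Kuijlaars and Silva \cite{KS} obtain $S$-curves for all polynomial fields from a max--min problem.

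We do not follow any trajectory. We show that a primitive $F$ of $(\pm Q)^{1/2}$ satisfies $\Re F'>0$, the condition familiar from the Noshiro--Warschawski univalence criterion. Then $\Im F=0$ is a monotone equation on each vertical line, and solving it gives the support and its continuations together. The passage from the curve to the measure is the usual application of Cauchy's formula, as in \cite{DHK}.

The asymptotics of $P_n$ are obtained in \cite{DHK,BDY} by Riemann--Hilbert analysis. We use the older route through recurrence coefficients and a differential equation, which Nevai \cite{Nevai} and Bo and Wong \cite{BW} took for $e^{-x^4}$ on the real line. For the cubic weight, the string equations go back to Magnus \cite{Magnus}, their positive solution was identified by Clarkson, Loureiro and Van Assche \cite{CLVA}, and existence of the polynomials in all degrees is proved in \cite{HKL2}. We reprove the few facts that we need from these works. The comparison with Airy functions uses the method of Langer and Cherry, see \cite{Cherry} and \cite[Ch.~11]{Olver}. The maximum principle lets us carry it out near a single bounded arc, with no connection problem to solve.

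\subsection{Outline of the paper}

The results are stated in Section \ref{s:results}, and the proofs are arranged as follows.
\begin{itemize}
\item Sections \ref{s:curve} and \ref{s:S} construct the contour and prove the main result of \cite{DHK}, Theorem \ref{th:S}. They use nothing from Section \ref{s:asym}.
\item Section \ref{s:asym} proves the two further theorems of \cite{DHK}, on the zeros and on the strong asymptotics of $P_n$.
\end{itemize}

\section{Statement of results}\label{s:results}

\subsection{Definition of the contour $\Gamma$}

Let $z_1=-\sqrt2+i$, $z_2=\sqrt2+i$ and
\[
Q(z)=-\tfrac14(z+i)^2(z^2-2iz-3)=\tfrac14(1-iz)^2(z-z_1)(z-z_2).
\]
Given an arc $\gamma$ from $z_1$ to $z_2$, let $R(z)\sim z$ be the square root of $(z-z_1)(z-z_2)=(z-i)^2-2$ in $\mathbb C\setminus\gamma$. We take
\begin{equation}\label{E:sqrtQ}
Q^{1/2}(z)=\tfrac12(1-iz)R(z)=\tfrac12V'(z)-\frac1z+O(z^{-2}),\qquad z\to\infty.
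\end{equation}
The subscript $+$ denotes boundary values from the left of $\gamma$. We write $z=x+iy$.

\begin{theorem}\label{th:curve}
There is an even function $y=\eta(x)$, $x\in\mathbb R$, whose graph $\Gamma$ lies between the line $y=1$ and the parabola $y=(x^2+1)/3$ and has the following properties. Let $\gamma_1,\gamma,\gamma_2$ be the arcs, from left to right, into which $z_1$ and $z_2$ divide $\Gamma$.
\begin{itemize}
\item[\rm(a)] The arc $\gamma$ is a critical trajectory: $\frac1{\pi i}\int_{z_1}^zQ_+^{1/2}(s)\,ds$ is real and strictly increasing along $\gamma$.
\item[\rm(b)] For $j=1,2$ we have $\int_{z_j}^zQ^{1/2}(s)\,ds>0$ on $\gamma_j\setminus\{z_j\}$.
\item[\rm(c)] $\Gamma$ is an analytic contour from $\infty e^{5\pi i/6}$ to $\infty e^{\pi i/6}$.
\end{itemize}
\end{theorem}

This is the contour of \cite{DHK}. Indeed, the three trajectories at $z_1$ make angles of $2\pi/3$, so only one leaves downwards and to the right. That is the one chosen in \cite{DHK}, and $\gamma_1,\gamma_2$ are its analytic continuations.

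\subsection{Contour with $S$-property}

\begin{theorem}\label{th:S}
The equilibrium measure of $\Gamma$ in the external field $\Re V$ is the probability measure
\begin{equation}\label{E:mu}
d\mu(s)=\frac1{\pi i}\,Q_+^{1/2}(s)\,ds,\qquad s\in\gamma,
\end{equation}
and $\Gamma$ has the $S$-property in this field.
\end{theorem}

\begin{theorem}\label{th:zeros}
The polynomial $P_n$ exists and is unique for every $n$. Each neighbourhood of $\gamma$ contains all its zeros when $n$ is large, and the normalized zero counting measures converge weakly to $\mu$.
\end{theorem}

\subsection{Strong asymptotics}

For $z\notin\gamma$ put
\[
\phi(z)=\int_{z_2}^zQ^{1/2}(s)\,ds,\qquad g(z)=\int\log(z-s)\,d\mu(s),\qquad l=\tfrac13+\tfrac12\log2.
\]
The functions $\phi$ and $g$ are defined modulo $2\pi i$. With $\beta(\infty)=1$, let
\[
\beta=\Big(\frac{z-z_2}{z-z_1}\Big)^{1/4},\qquad N_{11}=\frac{\beta+\beta^{-1}}2,\qquad N_{12}=\frac{\beta-\beta^{-1}}{2i}.
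\]
Finally, $f=(\frac32\phi)^{2/3}$ is the conformal map near $z_2$ that is positive on $\gamma_2$, and $U_\delta(z_j)$ is the disk of radius $\delta$ about $z_j$.

\begin{theorem}\label{th:strong}
Let $\delta>0$ be small. The following formulas hold uniformly as $n\to\infty$.
\begin{itemize}
\item[\rm(a)] On compact subsets of $\overline{\mathbb C}\setminus\gamma$,
\[
P_n=N_{11}e^{ng}\,(1+O(1/n)).
\]
\item[\rm(b)] In a neighbourhood of $\gamma$ with $U_\delta(z_1)$ and $U_\delta(z_2)$ removed,
\[
P_n=e^{n(V/2-l)}\big(e^{-n\phi}N_{11}\pm e^{n\phi}N_{12}+O(e^{-n\phi}/n)\big),
\]
with $+$ above $\gamma$ and $-$ below.
\item[\rm(c)] In $U_\delta(z_2)$,
\begin{align*}
P_n=\sqrt\pi\,e^{n(V/2-l)}\Big(&n^{1/6}f^{1/4}\beta^{-1}\Ai(n^{2/3}f)\,(1+O(1/n))\\
&-n^{-1/6}f^{-1/4}\beta\Ai'(n^{2/3}f)\,(1+O(1/n))\Big).
\end{align*}
\end{itemize}
\end{theorem}

Part (b) is printed in \cite{DHK} with a factor $i$ in the second term and with the error written as $O(1/n)$. The computation in Section 5 of that paper has no such factor, and the error it produces is the one above, which is $O(1/n)$ on $\gamma$.

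\section{Proof of Theorem \ref{th:curve}}\label{s:curve}

We work in a rectangle and a quadrant. With principal square roots, put
\begin{align*}
r(z)&=\sqrt{z_2-z}\,\sqrt{z-z_1}&&\text{on }D_0=\{|x|\le\sqrt2,\ 0\le y\le1\},\\
r(z)&=\sqrt{z-z_2}\,\sqrt{z-z_1}&&\text{on }D_2=\{x\ge\sqrt2,\ y\ge1\}.
\end{align*}
On both sets let
\[
F(z)=\frac12\int_{z_2}^z(1-is)\,r(s)\,ds,\qquad m(x)=\sqrt{|x^2-2|}.
\]

\begin{lemma}\label{l:key}
If $z\in D_0\cup D_2$ and $x\ne\pm\sqrt2$, then $\Re F'(z)\ge m(x)/2>0$.
\end{lemma}

\begin{proof}
If $\Re p,\Re q\ge0$, then $\Re(\sqrt p\sqrt q)\ge\sqrt{\Re p\,\Re q}$, because $\cos^2\frac{\theta+\theta'}2\ge\cos\theta\cos\theta'$. Hence $\Re r\ge m$. Moreover $\Im r^2=2x|y-1|$, so $x\Im r\ge0$. Therefore
\[
2\Re F'=(1+y)\Re r+x\Im r\ge m.\qedhere
\]
\end{proof}

On the line $y=1$ we have $r=m$ and $1-iz=2-ix$. Thus
\[
\Im F(x+i)=\frac{2-x^2}{3}\cdot\frac{m(x)}2,\qquad\text{while}\qquad
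\frac{\partial}{\partial y}\Im F=\Re F'\ge\frac{m(x)}2.
\]
So for each $x>-\sqrt2$, $x\ne\sqrt2$, the equation $\Im F(x+iy)=0$ has exactly one solution $y=\eta(x)$ in $D_0\cup D_2$, and it lies between $1$ and $1+(x^2-2)/3$. The function $\eta$ is real analytic by the implicit function theorem, and the bounds make it continuous at $\pm\sqrt2$ with value $1$. It is even on $[-\sqrt2,\sqrt2]$, since $\Im F(x+i)$ and $\Re F'$ are even in $x$ there. We extend it evenly to $\mathbb R$.

The derivative $\lambda=(1+i\eta')F'$ of $F$ along the graph is real. It is positive, since $1=\lambda\Re(1/F')$. Now $R=r$ on $D_2$, as we see at infinity, and $R=ir$ in the part of $D_0$ above $\gamma$, as we see on the imaginary axis. Hence
\[
Q_+^{1/2}=iF'\ \text{ on }\gamma,\qquad Q^{1/2}=F'\ \text{ on }\gamma_2.
\]
This proves (a), and (b) for $j=2$. The case $j=1$ follows from $Q^{1/2}(-\bar z)=-\overline{Q^{1/2}(z)}$.

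By symmetry it suffices to check (c) on the right. On $\gamma_2$ the function $\phi=-iz^3/6+O(\log|z|)$ is positive and $0<\arg z<\pi/2$, so $\arg z\to\pi/6$. Near $z_2$ the function $\phi^2$ is analytic with a triple zero. So $\frac94\phi^2=f^3$, where $f$ is conformal and positive on $\gamma_2$. Since $f^3<0$ on $\gamma$, the angle between $\gamma$ and $\gamma_2$ is $\pi/3$ or $\pi$. It is at least $\pi/2$, because $\gamma\subset D_0$ and $\gamma_2\subset D_2$. Thus $\Gamma=f^{-1}(\mathbb R)$ near $z_2$, which proves (c). \qed

\section{Proof of Theorem \ref{th:S}}\label{s:S}

By Theorem \ref{th:curve}(a), $\mu$ is a positive measure with support $\gamma$. Its density with respect to arc length is bounded, so $U^\mu$ is continuous. The function $\frac12V'-Q^{1/2}$ is bounded and analytic off $\gamma$, vanishes at infinity, and has the jump $-2Q_+^{1/2}$. Cauchy's formula gives
\begin{equation}\label{E:Cauchy}
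\tfrac12V'(z)-Q^{1/2}(z)=\int\frac{d\mu(s)}{z-s},
\end{equation}
and comparison with \eqref{E:sqrtQ} shows that $\mu(\gamma)=1$. We integrate and take real parts to get
\[
2U^\mu+\Re V=\ell+2\Re\phi
\]
for a constant $\ell$. By Theorem \ref{th:curve}, $\Re\phi$ vanishes on $\gamma$ and is positive on the rest of $\Gamma$, and $\Re V\sim|z|^3/3$ at both ends of $\Gamma$. So \eqref{E:EL} holds and $\mu$ is the equilibrium measure.

The derivative of $\Re\phi$ along a unit normal $\mathbf n$ is $\Re(\mathbf n\,Q^{1/2})$. Both factors change sign from one side of $\gamma$ to the other, so the two normal derivatives agree. This is the $S$-property. \qed

\section{Proof of Theorems \ref{th:zeros} and \ref{th:strong}}\label{s:asym}

Let $u=\int_{z_2}^z ds/R(s)$, so that $z=i+\sqrt2\cosh u$, $R=\sqrt2\sinh u$ and $\beta^2=\tanh(u/2)$. Then $Q^{1/2}dz=(2-i\sqrt2\cosh u)\sinh^2u\,du$, whence
\[
\phi=\sinh u\cosh u-u-\tfrac{i\sqrt2}{3}\sinh^3u.
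\]
At infinity this gives $V/2-\phi=u+\frac13+O(e^{-u})=\log z+l+O(1/z)$. By \eqref{E:Cauchy},
\begin{equation}\label{E:g}
g=V/2-\phi-l.
\end{equation}
Below, $C$ denotes positive constants independent of $n$, $k$ and $z$.

\subsection{Recurrence coefficients}

For $t\ge0$ consider the functional
\[
L[p]=\frac1{2\pi i}\int_{\infty e^{-\pi i/3}}^{\infty e^{\pi i/3}}p(s)\,e^{s^3/3-ts}\,ds.
\]
Its moments $(-1)^j\Ai^{(j)}(t)$ are real, and integration by parts gives
\begin{equation}\label{E:parts}
L[p'+(s^2-t)p]=0.
\end{equation}
Let $p_k$ be its monic orthogonal polynomials and $h_k=L[p_k^2]$. By the Gram--Schmidt process, $p_k$ exists uniquely if $h_0,\dots,h_{k-1}\ne0$. A dot denotes $\partial/\partial t$. Since $\deg\dot p_k<k$, we have $\dot h_k=-L[sp_k^2]$. If also $h_k\ne0$, the recurrence relation reads
\begin{equation}\label{E:rec}
sp_k=p_{k+1}+b_kp_k-a_kp_{k-1},\qquad a_k=-\frac{h_k}{h_{k-1}},\quad b_k=-\frac{\dot h_k}{h_k},
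\end{equation}
with $a_0=0$. The next lemma is known \cite{Magnus,CLVA,HKL2}, and we claim no novelty for its proof, cf.\ \cite[Sec.~4]{HKL2}.

\begin{lemma}\label{l:exist}
For all $t\ge0$ and $k\ge0$ we have $h_k\ne0$ and $b_k>0$, and
\begin{equation}\label{E:string}
b_k^2=t+a_k+a_{k+1},\qquad a_{k+1}(b_k+b_{k+1})=k+1.
\end{equation}
\end{lemma}

\begin{proof}
On the line $s=\sqrt t+it^{-1/4}x$ the weight is $\exp(-\frac23t^{3/2})$ times $\exp(-x^2-\frac i3t^{-3/4}x^3)$. The moments of the last factor tend to those of $e^{-x^2}$ as $t\to\infty$. Hence, for fixed $k$, $h_k$ is defined for large $t$ and tends to $0$.

We have $h_0=\Ai(t)>0$. Suppose that $h_0,\dots,h_{k-1}$ have no zeros on $[0,\infty)$. Then \eqref{E:parts} with $p=p_kp_{k-1}$ gives
\begin{equation}\label{E:h}
kh_{k-1}-\dot h_k+b_{k-1}h_k=0.
\end{equation}
This says that $h_kh_{k-1}$ has derivative $kh_{k-1}^2$. Therefore
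\[
h_k(t)h_{k-1}(t)=-k\int_t^\infty h_{k-1}(\tau)^2\,d\tau<0.
\]
By induction, no $h_k$ vanishes, and $a_k>0$ for $k\ge1$. The first equation in \eqref{E:string} is \eqref{E:parts} with $p=p_k^2$, and the second is \eqref{E:h}. The first shows that $b_k$ never vanishes, so $|h_k|$ is monotone. Since $|h_k|$ tends to $0$, it decreases, and $b_k>0$.
\end{proof}

From now on $t=0$. The substitution $s=-in^{1/3}z$ shows that $P_n$ exists uniquely for every $n$, and that it is a multiple of $p_n(-in^{1/3}z)$. The next proof is a quantitative form of an argument of Freud, cf.\ \cite[Sec.~3]{VAFZ}.

\begin{lemma}\label{l:ab}
We have $b_n=n^{1/3}(1+O(1/n))$ and $a_n=\frac12n^{2/3}(1+O(1/n))$.
\end{lemma}

\begin{proof}
By \eqref{E:string},
\[
b_k^2=\frac{k}{b_k+b_{k-1}}+\frac{k+1}{b_k+b_{k+1}},
\]
where the first term is absent for $k=0$. Positivity gives $b_k^3\le2k+1$, and then $b_k^2\ge(k+\frac12)(2k+3)^{-1/3}$. So $\varepsilon_k=\sup_{j\ge k}|\log(b_j/j^{1/3})|$ is finite for $k\ge1$. The same equation now gives $2\varepsilon_k\le\varepsilon_{k-1}+C/k$, and $\varepsilon_k=O(1/k)$ follows by induction. Finally, $a_n=n/(b_n+b_{n-1})$.
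\end{proof}

\subsection{The differential equation}

\begin{lemma}\label{l:ode}
For $\Im z>0$, the function $w=(n^{-1/3}b_n-iz)^{-1/2}P_ne^{-n(V/2-l)}$ satisfies
\[
w''=q_nw,\qquad q_n=n^2Q-\tfrac n2(1-iz)+\psi_n,
\]
where $\psi_n$ is analytic and locally bounded, uniformly in $n$.
\end{lemma}

\begin{proof}
By \eqref{E:parts}, $L[p_k'p_j]=-L[s^2p_kp_j]$ for $j<k$, so $p_k'=kp_{k-1}-a_ka_{k-1}p_{k-2}$. Write $a=a_n$ and $b=b_n$. With \eqref{E:rec} and \eqref{E:string} we obtain
\[
p_n'=-ap_n+a(s+b)p_{n-1},\qquad p_{n-1}'=(s+b_{n-1})p_n+(a-s^2)p_{n-1}.
\]
Eliminating $p_{n-1}$, we find for $W=(s+b)^{-1/2}e^{s^3/6}p_n$ and $d=a-b^2/2$ that
\[
\frac{W''}{W}=\frac{s^4}4+ns+\Big(nb-\frac{b^4}4\Big)+\frac{s+b}2+d^2+\frac d{s+b}+\frac3{4(s+b)^2}.
\]
Lemma \ref{l:ab} gives $d=O(n^{-1/3})$. It also gives $nb-b^4/4=\frac34n^{4/3}+O(n^{-2/3})$, because this expression is stationary at $b=n^{1/3}$. Now put $s=-in^{1/3}z$, multiply by $-n^{2/3}$, and use $Q=-\frac14z^4+iz-\frac34$.
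\end{proof}

\subsection{Comparison with Airy functions}

We use the classical asymptotics of $\Ai$, see \cite[Ch.~11]{Olver}. With $\xi=\frac23X^{3/2}$ and $X\to\infty$,
\begin{equation}\label{E:Airy}
\begin{aligned}
2\sqrt\pi\,X^{1/4}\Ai(X)&=e^{-\xi}+\sigma e^{\xi}+O(e^{-\xi}/\xi),\\
-2\sqrt\pi\,X^{-1/4}\Ai'(X)&=e^{-\xi}-\sigma e^{\xi}+O(e^{-\xi}/\xi).
\end{aligned}
\end{equation}
These hold with $\sigma=0$ in closed subsectors of $|\arg X|<\pi$, and with $\sigma=\pm i$ for $2\pi/3\le\pm\arg X\le\pi$.

\paragraph{The domain.}
Let $\Gamma_*$ be the part of $\Gamma$ over $-1\le x\le2$, and let $z_*$ be its right endpoint. The function $\phi^2$ continues analytically from $z_2$ along $\Gamma_*$, where it is real and strictly increasing. The same is then true of $f$, and $f'\ne0$ on $\Gamma_*$ because $ff'^2=Q$. So $f$ is conformal in a neighbourhood of $\Gamma_*$.

Let $\Omega\subset\{\Im z>0\}$ be the preimage of a thin closed rectangle with axis $f(\Gamma_*)$, and let $\Omega^\pm$ be its halves $\pm\Im f\ge0$. On $\Omega\setminus\gamma$ we have $\phi=\frac23f^{3/2}$, with the principal branch. We join $z_*$ to $z\in\Omega^\pm$ by the path whose image under $f$ is first horizontal and then vertical. This path stays in $\Omega^\pm$, and $\Re\phi$ does not increase along it. The constructions below are made on a slightly larger rectangle, so that Cauchy's estimates apply on $\Omega$.

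\paragraph{The comparison equation.}
Let $\mathcal A$ solve Airy's equation and let $f_n$ be analytic with $f_n'\ne0$. If $\mathcal S$ denotes the Schwarzian derivative, then
\begin{equation}\label{E:A}
A=n^{1/6}(f_n')^{-1/2}\mathcal A(n^{2/3}f_n)\quad\text{satisfies}\quad A''=\big(n^2f_nf_n'^2-\tfrac12\mathcal Sf_n\big)A.
\end{equation}
We take $f_n=f+\rho/n+\chi_n/n^2$, and write $Th=f'^2h+2ff'h'=2Q^{1/2}(f^{1/2}h)'$. The coefficient in \eqref{E:A} equals $q_n+O(1/n)$ if $\chi_n$ is uniformly bounded and
\[
T\rho=-\tfrac12(1-iz),\qquad T\chi_n=\psi_n+\tfrac12\mathcal Sf-f\rho'^2-2f'\rho\rho'.
\]
The first equation is solved by $\rho=-u/(2f^{1/2})$. This function is analytic in $\Omega$, since $u$ and $f^{1/2}$ both change sign across $\gamma$ and vanish like $(z-z_2)^{1/2}$. In the variable $\zeta=f(z)$, the second equation has the form $\chi+2\zeta\,d\chi/d\zeta=k_n(\zeta)$, with $k_n$ analytic and uniformly bounded. It is solved by $\chi_n=\int_0^1k_n(\zeta\tau^2)\,d\tau$.

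From now on $A$ denotes the solution \eqref{E:A} with $\mathcal A=\Ai$. On $\Omega^\pm$ we also use the solution $\tilde A$ with $\mathcal A(X)=\Ai(e^{\mp2\pi i/3}X)$. Their Wronskian $[A,\tilde A]=A\tilde A'-A'\tilde A$ is a fixed nonzero multiple of $n$.

\paragraph{Size of the comparison functions.}
The vector
\[
v=\begin{pmatrix}v_1\\v_2\end{pmatrix}
=\begin{pmatrix}n^{1/6}\Ai(n^{2/3}\zeta)\\ n^{-1/6}\Ai'(n^{2/3}\zeta)\end{pmatrix}
\quad\text{satisfies}\quad
\frac{dv}{d\zeta}=nJv,\quad J=\begin{pmatrix}0&1\\ \zeta&0\end{pmatrix}.
\]
Hence $v(\zeta+\tau/n)=(e^{\tau J}+O(1/n))v(\zeta)$ for bounded $\zeta$ and $\tau$. Taking $\zeta=f(z)$ and $\tau=\rho+\chi_n/n$, we get
\[
A=(f')^{-1/2}\big(\cosh\tfrac u2\,v_1-f^{-1/2}\sinh\tfrac u2\,v_2\big)+O(|v|/n).
\]
Put $E=f^{1/4}/\beta$, which is bounded away from $0$ and $\infty$ on $\Omega$. Since $(1-iz)/f'=\sqrt2f^{1/2}/\sinh u$ and $\beta^2=\tanh\frac u2$, a suitable sign of $(f')^{1/2}$ gives
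\begin{equation}\label{E:AE}
2^{1/4}(1-iz)^{1/2}A=Ev_1-E^{-1}v_2+O(|v|/n).
\end{equation}
In the same way $|\tilde A|\le C|\tilde v|$ for the corresponding vector $\tilde v$. By \eqref{E:Airy}, on $\Omega^\pm$,
\begin{equation}\label{E:bounds}
|A|,|v|\le Cn^{1/6}|e^{-n\phi}|,\qquad|\tilde A|,|\tilde v|\le Cn^{1/6}|e^{n\phi}|.
\end{equation}
As $\det(v,\tilde v)$ is a nonzero constant independent of $n$, it follows that
\begin{equation}\label{E:lower}
|e^{-n\phi}|\le Cn^{1/6}|v|.
\end{equation}

\subsection{A uniform formula for $P_n$}

The set $\Omega_0=\{z\in\Omega:\Re\phi(z)\le\frac12\phi(z_*)\}$ is a neighbourhood of the closed right half of $\gamma$. For the left half we use the reflection $z\mapsto-\bar z$. It takes each of $P_ne^{-ng}$, $e^{2n\phi}$, $N_{11}$ and $N_{12}$ to its complex conjugate, since $p_n$ is real and $\mu$ is symmetric.

\begin{lemma}\label{l:unif}
There are constants $\kappa_n$ such that, uniformly on $\Omega_0$,
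\begin{equation}\label{E:unif}
P_ne^{-n(V/2-l)}=\kappa_n\sqrt\pi\,\big(Ev_1-E^{-1}v_2+O(|v|/n)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $M=\max_\gamma|P_ne^{-ng}|$. The maximum principle in $\overline{\mathbb C}\setminus\gamma$ gives $|P_ne^{-ng}|\le M$ everywhere, as in the Bernstein--Walsh inequality. By \eqref{E:g},
\[
|w|\le CM|e^{-n\phi}|\qquad\text{near }\Omega.
\]
The coefficients of the equations for $w$ and for $A,\tilde A$ differ by $O(1/n)$. So \eqref{E:bounds} gives, on $\Omega^\pm$,
\[
[w,A]'=O(Mn^{-5/6}e^{-2n\phi}),\qquad[w,\tilde A]'=O(Mn^{-5/6}).
\]
Also $[w,A](z_*)=O(Mn^{7/6}e^{-2n\phi(z_*)})$, by Cauchy's estimate on a circle of radius $1/n$. We integrate along the paths from $z_*$ and obtain, on $\Omega_0\cap\Omega^\pm$,
\[
[w,A]=O(Mn^{-5/6}e^{-2n\phi}),\qquad[w,\tilde A]=[w,\tilde A](z_*)+O(Mn^{-5/6}).
\]
The identity $[A,\tilde A]\,w=[w,\tilde A]A-[w,A]\tilde A$ now yields constants $c_\pm$ with
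\begin{equation}\label{E:w}
w=c_\pm A+O(Mn^{-5/3}e^{-n\phi})\qquad\text{on }\Omega_0\cap\Omega^\pm.
\end{equation}
Both formulas hold at $z_2$, where $|A|\ge n^{1/6}/C$ because $\Ai(0)\ne0$. Thus $c_+-c_-=O(Mn^{-11/6})$, and \eqref{E:w} holds on all of $\Omega_0$ with $c=c_+$.

By symmetry, $M$ is attained on the right half of $\gamma$. At such a point \eqref{E:w} gives $M\le C|c|n^{1/6}+CMn^{-5/3}$, so $M\le C|c|n^{1/6}$ for large $n$. By \eqref{E:lower}, the error in \eqref{E:w} is therefore $O(|c|\,n^{-4/3}|v|)$. Now \eqref{E:unif} follows from \eqref{E:AE} and $n^{-1/3}b_n=1+O(1/n)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:strong}}

Away from $z_2$ we may insert \eqref{E:Airy} in \eqref{E:unif}. This gives
\begin{equation}\label{E:outer}
P_ne^{-ng}=\kappa_n\big(N_{11}-i\sigma e^{2n\phi}N_{12}+O(1/n)\big).
\end{equation}
The function $N_{11}$ has no zeros, since $\beta^4\ne1$ in the finite plane. So $H=P_ne^{-ng}/N_{11}$ is analytic in $\overline{\mathbb C}\setminus\gamma$, with $H(\infty)=1$.

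Let $\Sigma=\{z:\dist(z,\gamma)=\epsilon\}$ with $\epsilon>0$ small. On the right half of $\Sigma$, \eqref{E:outer} with $\sigma=0$ gives $H=\kappa_n(1+O(1/n))$. Since $H$ is real on the imaginary axis, $\bar\kappa_n=\kappa_n(1+O(1/n))$. By reflection the estimate for $H$ holds on all of $\Sigma$, and by the maximum principle it holds wherever $\dist(z,\gamma)\ge\epsilon$. At infinity it reads
\[
\kappa_n=1+O(1/n),
\]
and part (a) follows. Part (b) is \eqref{E:outer} with $\sigma=\pm i$, together with its reflection. Part (c) is \eqref{E:unif}, because an error $O(|v|/n)$ can be written as $v_1O(1/n)+v_2O(1/n)$. \qed

\subsection{Proof of Theorem \ref{th:zeros}}

Existence and uniqueness were obtained from Lemma \ref{l:exist}. By Theorem \ref{th:strong}(a), any neighbourhood of $\gamma$ contains all the zeros for large $n$, and $-\frac1n\log|P_n|\to U^\mu$ off $\gamma$. So every weak limit point $\nu$ of the normalized zero counting measures is supported on $\gamma$ and satisfies $U^\nu=U^\mu$ off $\gamma$. Since $\gamma$ has zero area, taking distributional Laplacians gives $\nu=\mu$. \qed

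\section{Concluding remarks}

The only global information about the quadratic differential that we have needed is Lemma \ref{l:key}. In particular, the double zero $-i$ and the other critical trajectories play no part. Both that lemma and the positivity in Lemma \ref{l:exist} use the specific form of $V$. For other polynomial fields one still has the more general methods of \cite{BDY,HKL1,KS}.

\begin{thebibliography}{99}

\bibitem{BDY} P.~Bleher, A.~Dea\~no, M.~Yattselev, Topological expansion in the complex cubic log-gas model: one-cut case, J. Stat. Phys. 166 (2017) 784--827.

\bibitem{BW} R.~Bo, R.~Wong, A uniform asymptotic formula for orthogonal polynomials associated with $\exp(-x^4)$, J. Approx. Theory 98 (1999) 146--166.

\bibitem{Cherry} T.~M. Cherry, Uniform asymptotic formulae for functions with transition points, Trans. Amer. Math. Soc. 68 (1950) 224--257.

\bibitem{CLVA} P.~A. Clarkson, A.~F. Loureiro, W.~Van Assche, Unique positive solution for an alternative discrete Painlev\'e I equation, J. Difference Equ. Appl. 22 (2016) 656--675.

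\bibitem{DH} A.~Dea\~no, D.~Huybrechs, Complex Gaussian quadrature of oscillatory integrals, Numer. Math. 112 (2009) 197--219.

\bibitem{DHK} A.~Dea\~no, D.~Huybrechs, A.~B.~J. Kuijlaars, Asymptotic zero distribution of complex orthogonal polynomials associated with Gaussian quadrature, J. Approx. Theory 162 (2010) 2202--2224. We refer to the version arXiv:1001.2219.

\bibitem{GR} A.~A. Gonchar, E.~A. Rakhmanov, Equilibrium distributions and degree of rational approximation of analytic functions, Math. USSR Sbornik 62 (1989) 305--348.

\bibitem{HKL1} D.~Huybrechs, A.~B.~J. Kuijlaars, N.~Lejon, Zero distribution of complex orthogonal polynomials with respect to exponential weights, J. Approx. Theory 184 (2014) 28--54.

\bibitem{HKL2} D.~Huybrechs, A.~B.~J. Kuijlaars, N.~Lejon, A numerical method for oscillatory integrals with coalescing saddle points, SIAM J. Numer. Anal. 57 (2019); arXiv:1806.06549.

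\bibitem{KS} A.~B.~J. Kuijlaars, G.~L.~F. Silva, S-curves in polynomial external fields, J. Approx. Theory 191 (2015) 1--37.

\bibitem{Magnus} A.~P. Magnus, Painlev\'e-type differential equations for the recurrence coefficients of semi-classical orthogonal polynomials, J. Comput. Appl. Math. 57 (1995) 215--237.

\bibitem{Nevai} P.~Nevai, Asymptotics for orthogonal polynomials associated with $\exp(-x^4)$, SIAM J. Math. Anal. 15 (1984) 1177--1187.

\bibitem{Olver} F.~W.~J. Olver, Asymptotics and Special Functions, Academic Press, New York, 1974.

\bibitem{ST} E.~B. Saff, V.~Totik, Logarithmic Potentials with External Fields, Springer, Berlin, 1997.

\bibitem{Stahl} H.~Stahl, Orthogonal polynomials with complex-valued weight function. I, II, Constr. Approx. 2 (1986) 225--240, 241--251.

\bibitem{VAFZ} W.~Van Assche, G.~Filipuk, L.~Zhang, Multiple orthogonal polynomials associated with an exponential cubic weight, J. Approx. Theory 190 (2015) 1--25.

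\end{thebibliography}

\end{document}
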